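# Zero-cycles on Calabi–Yau varieties of linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth variety of linear spaces in a complete intersection $Y$, in the numerical range where $K_X$ is trivial. We exclude intersections of quadrics and the hyper-Kähler variety of lines on a cubic fourfold. We prove the analogue of the Beauville–Voisin theorem for $X$, and in particular Voisin's conjecture on intersections of divisors and Chern classes. We also prove the generalized Bloch conjecture on zero-cycles for every generically defined self-correspondence of $X$. For cubics, this settles in all dimensions the conjectures and the question of Bai on Voisin's self-maps.

## 1. Introduction

We work over $\mathbb C$, and Chow groups have rational coefficients.

Beauville and Voisin [BV] proved that all points on rational curves of a K3 surface have the same class in $CH_0$, and that $c_2$ and all products of two divisors are multiples of this class. Voisin conjectured that on a strict Calabi–Yau manifold, all zero-cycles obtained by intersecting divisors and Chern classes are proportional [Bai, Conjecture 1.1].

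Let $Y\subset\mathbb P^n$ be defined by forms of degrees $\mathbf d=(d_1\ge\dots\ge d_c\ge2)$. Let $X$ be the Fano scheme of $r$-planes in $Y$, with $r\geq1$. Its expected dimension is
$$N=(r+1)(n-r)-\sum_\nu\binom{r+d_\nu}{r}.$$
If $X$ is smooth of dimension $N$, adjunction shows that $K_X$ is trivial when
$$n+1=\sum_\nu\binom{r+d_\nu}{r+1}.\tag{CY}$$
For cubics satisfying (CY), Voisin [V1] constructed a rational map $\Psi:X\dashrightarrow X$. It sends a general $r$-plane $P$ to the residual plane $P'$ in the unique linear section of the form $\mathbb P^{r+1}\cap Y=2P+P'$.

### Previous results

Canonical zero-cycles were constructed by Voisin [V3] and Fu [Fu] on Calabi–Yau complete intersections in projective space, and by Bazhov [Baz] on anticanonical hypersurfaces in homogeneous varieties. The hyper-Kähler case $\mathbf d=(3)$, $r=1$ was treated by Voisin [V2] and Shen–Vial [SV].

For cubics and $r\ge2$, Bai [Bai] proved that $\Psi^*\omega=(-2)^{r+1}\omega$, where $\omega$ is the holomorphic volume form. He conjectured that $\Psi_*=(-2)^{r+1}$ on $CH_0(X)_{\rm hom}$ and that the fixed locus is a constant cycle subvariety, meaning that its points are all rationally equivalent in $X$. He proved both conjectures for $r=2$. Also for $r=2$, he reduced Voisin's conjecture to the open question of whether the indeterminacy locus is a constant cycle subvariety. I know of no later work settling the remaining cases.

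### New results

We assume
$$d_1\ge3\qquad\text{and}\qquad(\mathbf d,r)\ne((3),1).\tag{H}$$
A self-correspondence of $X$ is *generically defined* if it is the fibre of a codimension $N$ cycle on the fibre square of the universal family, over a Zariski open subset of the space of equations.

**Theorem A.** *Assume (CY) and (H), and suppose that $X$ is smooth of dimension $N$, as it is for general $Y$. Then $X$ contains rational curves, and there is a class $o_X\in CH_0(X)$ with the following properties.*

1. *Every point on a rational curve, or on any constant cycle curve, has class $o_X$.*
2. *For every divisor $D$ and every one-cycle $C$, we have $D\cdot C=\deg(D\cdot C)\,o_X$.*
3. *Every zero-cycle that is a polynomial in divisors, Chern classes of $X$ and Chern classes of the tautological bundle is a multiple of $o_X$. Thus Voisin's conjecture holds for $X$.*

*Moreover:*

4. *If $\Gamma$ is a generically defined self-correspondence and $\Gamma^*\omega=\lambda\omega$, then $\Gamma_*z=\lambda z$ for all $z\in CH_0(X)_{\rm hom}$.*

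**Theorem B.** *Let $r\ge2$ and let $Y$ be a general cubic satisfying (CY).*

1. *We have $\Psi_*o_X=o_X$, and $\Psi_*z=(-2)^{r+1}z$ for all $z\in CH_0(X)_{\rm hom}$.*
2. *All points of the indeterminacy locus, all points of the closure of the fixed locus, and all preperiodic points have class $o_X$.*
3. *If $\gamma\in CH^j(X)$, $j>0$, is restricted from the Grassmannian, then $\gamma\cdot CH_j(X)\subset\mathbb Q\,o_X$. This applies in particular to $\gamma=c_j(X)$.*

These varieties have $b_1=0$ and $b_2=1$; simple connectedness is never used. By Roitman's theorem [R], the identities between integral zero-cycles above also hold integrally. We do not treat intersections of quadrics, or Voisin's conjecture for arbitrary Calabi–Yau manifolds.

### Method

We consider the Fano schemes of $Y$ in all dimensions together. Call a cycle *primitive* if it is killed by all incidence correspondences to smaller linear spaces. A universal self-correspondence acts on primitive cycles as multiplication by a tautological class.

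The key observation is that this class can be computed on explicit primitive cycles in the *total space* of the universal family. This turns statements about rational equivalence on $X$ into the nonvanishing of Chern numbers on flag varieties.

The stratification in Lemma 3.1 follows an idea of Voisin, also used in [FLV] and [Bai]. The operator formalism is that of convolution algebras [CG]. The case $i=1$ of Theorem 4.1 belongs to the circle of results on cylinder maps and small Chow groups in [BD], [ELV] and [O].

## 2. Notation and numerical facts

Put $k=r+1$, $m=n+1$ and $V=\mathbb C^m$. Let $G_i$ be the Grassmannian of $i$-dimensional vector subspaces of $V$. We write $h$ for the Plücker class on any Grassmannian, and $e(\cdot)$ for the top Chern class. For a vector space or bundle $U$, put
$$E(U)=\bigoplus_\nu \operatorname{Sym}^{d_\nu}U^*.$$
Define
$$\rho_i=\dim E(\mathbb C^i),\qquad m_i=\rho_{i+1}-\rho_i=\sum_\nu\binom{i+d_\nu-1}{i},$$
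$$\delta(i,l)=(l-i)(m-l+i)-(\rho_l-\rho_i).$$
Condition (CY) says that $m=m_k$.

Let $f\in B:=E(V)$ be the equations of $Y$, and let $F_i\subset G_i$ be the scheme defined by $f|_U=0$. Thus $F_0$ is a point, $F_1=Y$ and $F_k=X$.

We use two theorems of Debarre and Manivel [DM, Théorèmes 2.1 and 3.4]. On $\operatorname{Gr}(s,M)$, with tautological subbundle $S$, let $\mathcal N=\bigoplus_{\nu=1}^{c'}\operatorname{Sym}^{a_\nu}S^*$ with all $a_\nu\ge1$. Put
$$\delta=s(M-s)-\operatorname{rk}\mathcal N,\qquad \delta_-=\min(\delta,\;M-2s+1-c').$$

- If $\delta_-\ge0$, the zero scheme of a general section is nonempty and smooth of dimension $\delta$.
- If a zero scheme $Z$ is smooth of dimension $\delta$, then $H^j(\operatorname{Gr},\mathbb Q)\to H^j(Z,\mathbb Q)$ is bijective for $j<\delta_-$.

Each summand of $\mathcal N$ has rank at least $s$, and a summand with $a_\nu\ge3$ has rank at least $\binom{s+2}3\ge s^2$. So, if some $a_\nu\ge3$,
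$$M-2s+1-c'\ge\delta/s.\tag{2.1}$$
The first theorem therefore gives the following.

**Lemma 2.1.** *If some $a_\nu\ge3$ and $\delta\ge0$, then $\int h^\delta e(\mathcal N)>0$. In particular, every section of $\mathcal N$ has a zero.*

**Lemma 2.2.** *Assume (CY) and (H).*

(a) *$\delta(k,k+1)=-1$, and $\delta(i,k+1)\ge0$ for $1\le i\le k-1$.*

(b) *$N>2k$ and $F_{k+1}\neq\emptyset$.*

(c) *If $X$ is smooth of dimension $N$, then it is connected, $b_1(X)=0$, $b_2(X)=1$, and $CH^1(X)=\mathbb Qh$.*

(d) *If $k\ge3$, then $2N>\dim G_k$.*

*Proof.* (a) The first equality follows from $m=m_k$. Next,
$$m_{t+1}-m_t=\sum_\nu\binom{t+d_\nu-1}{t+1}\ge t+2,$$
with equality only for $\mathbf d=(3)$. Hence $m_k-m_{k-1}\ge4$ by (H), and $m_k-m_{k-a}\ge3a+1$ for $1\le a\le k-1$. With $s=k+1-i\ge2$, we get
$$\delta(i,k+1)=\sum_{a=1}^{s-1}(m_k-m_{k-a})-s^2\ge\frac{(s-2)(s+1)}2\ge0.$$

(b) We have
$$\frac Nk=\sum_\nu\Big(1-\frac1{d_\nu}\Big)\binom{k+d_\nu-1}{k}-k\ \ge\ \frac{k^2+2}3\ \ge\ 2.$$
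Equality throughout occurs only in the case excluded by (H). The expected dimension of $F_{k+1}$ is $N-2k-1\ge0$, so Lemma 2.1 applies.

(c) By (b) and (2.1), we have $\delta_-\ge3$ for $X$. Apply the second theorem of Debarre and Manivel.

(d) We have
$$\frac{2N-\dim G_k}{k}=\sum_\nu\Big(1-\frac2{d_\nu}\Big)\binom{k+d_\nu-1}{k}-k\ge\frac{(k-1)(k-2)}6.\qquad\square$$

## 3. Universal operators and primitive cycles

In Sections 3 and 4 we assume only that $d_1\ge3$. The equations $f$ are arbitrary, so the $F_i$ may be singular or of excess dimension.

For $i\le l$, let $G_{i,l}$ be the variety of flags $U\subset H\subset V$ of dimensions $i$ and $l$. Put
$$\mathcal F_i=\{(g,U)\in B\times G_i: g|_U=0\},\qquad 
\mathcal F_{i,l}=\{(g,U\subset H)\in B\times G_{i,l}:g|_H=0\}.$$
These are vector bundles over $G_i$ and $G_{i,l}$. They are smooth varieties, proper over $B$, and $F_i$ is the fibre of $\mathcal F_i$ over $f$. We have projections
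$$\mathcal F_i\xleftarrow{\ q\ }\mathcal F_{i,l}\xrightarrow{\ p\ }\mathcal F_l,
\qquad G_i\xleftarrow{\ \bar q\ }G_{i,l}\xrightarrow{\ \bar p\ }G_l.$$
The map $p$ is a Grassmann bundle, obtained from $\bar p$ by base change.

### Universal operators

Since $\mathcal F_i$ is smooth, a class $\Gamma\in CH_*(\mathcal F_i\times_B\mathcal F_l)$ is the same thing as a bivariant class for the first projection [Ful, Propositions 17.3.1 and 17.4.2]. Applying this bivariant class and pushing forward by the second projection gives two maps:
$$\Gamma:CH_*(\mathcal F_i)\to CH_*(\mathcal F_l),\qquad \Gamma:CH_*(F_i)\to CH_*(F_l).$$
We call $\Gamma$ a *universal operator* from level $i$ to level $l$. The standard operations on bivariant classes [Ful, §17.2] give three facts.

- Composites of universal operators are universal.
- Suppose that $T$ is smooth, that $\phi:T\to\mathcal F_i$ and $\psi:T\to\mathcal F_l$ are proper $B$-morphisms, and that $\alpha\in CH^*(T)$. Then $z\mapsto\psi_*(\alpha\cap\phi^!z)$ is universal, where $\phi^!$ is the refined Gysin map.
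- If $F_i$ and $F_l$ are smooth of the expected dimensions, the action on fibres is the usual action of the restricted correspondence $\Gamma_f$. This holds because bivariant classes commute with Gysin restriction along $\{f\}\hookrightarrow B$.

For homogeneous $\alpha\in CH^*(G_{i,l})$, define the *lowering* and *raising* operators
$$L^\alpha_{i,l}(z)=q_*(\alpha\cap p^*z),\qquad R^\alpha_{i,l}(z)=p_*(\alpha\cap q^!z).$$
We omit $\alpha$ when $\alpha=1$. These operators change the dimension of a cycle by, respectively,
$$i(l-i)-\deg\alpha\qquad\text{and}\qquad\delta(i,l)-i(l-i)-\deg\alpha.\tag{3.1}$$
A composite of lowering operators is a lowering operator. Indeed, base change and the projection formula give
$$L^\beta_{j,i}L^\alpha_{i,l}=L^{\pi_*(\alpha\beta)}_{j,l},\tag{3.2}$$
where $\pi:G_{j,i,l}\to G_{j,l}$ forgets the middle member of a three-step flag.

On total spaces these operators are explicit. Identify $CH^*(\mathcal F_i)=CH^*(G_i)$ by pullback, and put
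$$K=\ker\big(E(H)\to E(U)\big)\quad\text{on }G_{i,l}.$$
Then $\mathcal F_{i,l}$ is a subbundle of $\bar q^*\mathcal F_i$ with quotient $K$. Therefore
$$R^\alpha_{i,l}(\gamma)=\bar p_*(\alpha\,\bar q^*\gamma),\qquad
L^\alpha_{i,l}(\gamma)=\bar q_*(\alpha\,e(K)\,\bar p^*\gamma).\tag{3.3}$$
When $l=i+1$, we write $y=c_1((H/U)^*)$. In this case
$$K=\bigoplus_\nu\operatorname{Sym}^{d_\nu-1}H^*\otimes(H/U)^*.\tag{3.4}$$

### Primitive cycles

A class $z$ in $CH_*(F_i)$ or $CH_*(\mathcal F_i)$ is **primitive** if $L^\alpha_{j,i}z=0$ for all $0\le j<i$ and all $\alpha$. For example, a cycle of pure dimension on $Y$ is primitive exactly when it has degree zero.

**Lemma 3.1.** *Let $\Gamma$ be a homogeneous universal operator from level $i$ to level $l\ge i$. There is a class $\beta\in CH^*(G_{i,l})$, of the degree prescribed by (3.1), such that*
$$\Gamma z=R^\beta_{i,l}z$$
*for every primitive $z$, both on $\mathcal F_i$ and on every fibre $F_i$. If $l=i$, the right side is $\beta\cap z$.*

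*Proof.* Let $Z_{\ge j}\subset\mathcal F_i\times_B\mathcal F_l$ be the closed set of triples $(g,U,H)$ with $\dim(U\cap H)\ge j$. Put $Z_j=Z_{\ge j}\setminus Z_{\ge j+1}$.

The operator $R^\beta_{j,l}L^\alpha_{j,i}$ is represented by a class on $Z_{\ge j}$, namely the pushforward of $\alpha\beta\cap q^![\mathcal F_{j,i}]$ from
$$\mathcal F_{j,i}\times_{\mathcal F_j}\mathcal F_{j,l}=\{(g,W,U,H):W\subset U\cap H,\ g|_U=g|_H=0\}.$$
The preimage of $Z_j$ is the open subset where $W=U\cap H$, and it maps isomorphically onto $Z_j$.

A basis adapted to $U$ and $H$ shows that vanishing on both imposes exactly $\rho_i+\rho_l-\rho_j$ conditions on $g$. Thus $Z_j$ is a vector bundle over an open subset of $G_{j,i}\times_{G_j}G_{j,l}$, and it has the expected dimension of the fibre product. Our class therefore restricts to $\alpha\beta\cap[Z_j]$.

The products $\alpha\beta$ span the Chow ring of $G_{j,i}\times_{G_j}G_{j,l}$, so their restrictions span $CH_*(Z_j)$. By the localization sequence and descending induction on $j$, the class $\Gamma$ is a sum of classes $R^\beta_{j,l}L^\alpha_{j,i}$ with $j\le i$. The terms with $j<i$ kill primitive cycles, and those with $j=i$ are raising operators. $\square$

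The next lemma supplies primitive cycles on which $\beta$ can be computed.

**Lemma 3.2.** *If $\gamma\in CH_a(G_i)$ and $a<i$, then the pullback of $\gamma$ to $\mathcal F_i$ is primitive.*

*Proof.* Fix $j<i$. Counting the monomials $z_u^{d_1-1}z_v$, $z_uz_v^{d_1-1}$ and $z_v^{d_1}$ with $u\le j<v\le i$ gives $\rho_i-\rho_j\ge(2j+1)(i-j)$. Hence
$$\rho_i-\rho_j-j(i-j)\ge(j+1)(i-j)\ge i>a.$$
The cycle $L^\alpha_{j,i}\gamma$ on $\mathcal F_j$ thus has dimension at most
$$\dim B-\rho_i+a+j(i-j)<\dim B-\rho_j.$$
But $\mathcal F_j$ is a vector bundle of rank $\dim B-\rho_j$, so its Chow groups vanish below that dimension. $\square$

## 4. Primitive cycles are swept out by Grassmannians

Fix $1\le i<l\le m$, put $s=l-i$, and choose $A\in G_i$. The fibre of $G_{i,l}\to G_i$ over $A$ is $\operatorname{Gr}(s,V/A)$. On this fibre, a choice of complement to $A$ in $V$ gives $H=A\oplus S$. Then
$$E(A\oplus S)=E(A)\oplus\bigoplus_\nu\bigoplus_{a=1}^{d_\nu}\operatorname{Sym}^{d_\nu-a}A^*\otimes\operatorname{Sym}^aS^*.$$
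At least $i$ copies of $S^*$ occur here. Define $\mathcal N_i(S)$ by
$$E(A\oplus S)=E(A)\oplus(S^*)^{\oplus i}\oplus\mathcal N_i(S).\tag{4.1}$$
It is a sum of positive symmetric powers of $S^*$, including $\operatorname{Sym}^{d_1}S^*$, and
$$\dim\operatorname{Gr}(s,V/A)-\operatorname{rk}\mathcal N_i(S)=\delta(i,l).$$

**Theorem 4.1.** *For $\beta\in CH^{\delta(i,l)}(G_{i,l})$ and every primitive $z\in CH_*(F_i)$,*
$$L_{i,l}R^\beta_{i,l}z=(-1)^{is}\left(\int_{\operatorname{Gr}(s,V/A)}\beta\,e(\mathcal N_i(S))\right)z.\tag{4.2}$$
*If $\delta(i,l)\ge0$, then every primitive cycle lies in the image of $L_{i,l}$. In that case every primitive cycle of dimension less than $i(l-i)$ is zero.*

*Proof.* The operator on the left preserves dimension. By Lemma 3.1, it acts on primitive cycles by a scalar $\lambda$. By Lemma 3.2, we can compute $\lambda$ on the nonzero class $[A]\in CH^*(G_i)=CH^*(\mathcal F_i)$. Formula (3.3) gives
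$$\lambda=\int_\Sigma\beta\,e(K),\qquad \Sigma=\{(U\subset H)\in G_{i,l}:A\subset H\}.$$
Here $\beta$ is first restricted to $\operatorname{Gr}(s,V/A)$ and then pulled back by $(U,H)\mapsto H/A$.

Choose a basis $a_1,\dots,a_i$ of $A$. The tensor $\tau=\sum_u a_u^{d_1}$ defines a section of
$$K^*=\bigoplus_\nu\operatorname{Sym}^{d_\nu}H/\operatorname{Sym}^{d_\nu}U$$
on $\Sigma$. If $\tau\in\operatorname{Sym}^{d_1}U$, then contracting $d_1-1$ times with covectors shows that every $a_u$ lies in $U$. This argument works over any $\mathbb C$-scheme. So the zero scheme of the section is the smooth subvariety
$$\Sigma_0=\{U=A\}=\operatorname{Gr}(s,V/A).$$

The normal bundle of $\Sigma_0$ in $\Sigma$ is $\operatorname{Hom}(A,S)=S^{\oplus i}$. By (4.1), the excess bundle has the same rank and Chern classes as $\mathcal N_i(S)^*$. The excess intersection formula [Ful, Theorem 6.3] gives
$$e(K)\cap[\Sigma]=(-1)^{is}e(\mathcal N_i(S))\cap[\Sigma_0],$$
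which proves (4.2).

If $\delta(i,l)\ge0$, take $\beta=c_1(H^*)^{\delta(i,l)}$. The scalar is then nonzero by Lemma 2.1. The last assertion follows because $L_{i,l}$ raises dimension by $i(l-i)$. $\square$

For a cubic and $(i,l)=(1,2)$, this scalar is the familiar $-6$ of the Abel–Jacobi map [BD].

## 5. Zero-cycles and one-cycles in the Calabi–Yau case

From now on, assume (CY) and (H).

For $z\in CH_1(X)$, the cycle $L_{1,k}z\in CH_k(Y)$ is swept out by the linear spaces that $z$ parametrizes. The projective bundle formula gives
$$\deg L_{1,k}z=\deg(hz).\tag{5.1}$$

**Proposition 5.1.** *Every zero-cycle of degree zero on $X$ is primitive. So is every one-cycle $z$ with $L_{1,k}z=0$.*

*Proof.* We prove by induction on $i<k$ that $L^\alpha_{i,k}z=0$ for all $\alpha$. For $i=0$, this follows from the hypothesis and (5.1).

Let $i\ge1$. By induction and (3.2), the cycle $L^\alpha_{i,k}z$ is primitive. Its dimension is
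$$\dim z+i(k-i)-\deg\alpha.$$
This is less than $i(k+1-i)$ unless $\dim z=i=1$ and $\deg\alpha=0$. In that exceptional case the cycle vanishes by hypothesis. In every other case it vanishes by Theorem 4.1 with $l=k+1$, which applies by Lemma 2.2(a). $\square$

**Proposition 5.2.** *If $z\in CH_1(X)$ is primitive, then $hz=0$.*

*Proof.* Put $T=L_{k,k+1}R_{k,k+1}$. Since $\delta(k,k+1)=-1$, the operator $R_{k,k+1}$ lowers dimension by $k+1$. Hence $Tz=0$.

The operator $T$ lowers dimension by one. By Lemma 3.1, it acts on primitive cycles as $\mu h$ for some $\mu\in\mathbb Q$. It remains to prove that $\mu\ne0$.

Let $\ell\subset G_k$ be a line. As $k\ge2$, its pullback to $\mathcal F_k$ is primitive. Applying (3.3) to this class gives
$$\mu=\int_\Sigma e(K),\qquad \Sigma=\{(A,H,U):A\in\ell,\ A\subset H\supset U\},$$
where $\dim H=k+1$ and $\dim U=k$. This variety is a tower of projective bundles
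$$\Sigma=\mathbb P(H^*)\xrightarrow{\ \pi\ }\mathbb P(V/A)\longrightarrow\ell.$$

Put $x=c_1(A^*)$ and $t=c_1((H/A)^*)$. The Chern roots of $H^*$ are $x$, $t$ and $k-1$ zeros. The projective bundle formulas give
$$x^2=0,\qquad\int_{\mathbb P(V/A)}xt^{m-k-1}=1,\qquad\int_{\mathbb P(V/A)}t^{m-k}=-1.\tag{5.2}$$
They also give, for every polynomial $P$ with coefficients in $\mathbb Q[x,t]$,
$$\pi_*\big(y^{k-1}P(y)\big)=(-1)^k\,\frac{P(t)-P(x)}{t-x}.\tag{5.3}$$

By (3.4), $e(K)$ is a product of $m$ factors $y+ax+bt$. They are indexed by the monomials of degrees $d_\nu-1$ in $k+1$ variables, with $a,b$ the exponents of the last two variables. At least $k-1$ factors have $a=b=0$. Write
$$e(K)=y^{k-1}P(y),\qquad P(y)=\prod_{u=1}^{m-k+1}(y+a_ux+b_ut).$$
Since $d_1\ge3$ and $k\ge2$, the pairs $(a_u,b_u)=(1,0)$ and $(2,0)$ both occur. Therefore, in $\mathbb Q[x,t]/(x^2)$,
$$P(x)=0,\qquad P(t)=C\,(t^{m-k+1}+\kappa\, xt^{m-k}),$$
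where
$$C=\prod_u(1+b_u)>0,\qquad\kappa=\sum_u\frac{a_u}{1+b_u}>0.$$
In this ring $t-x$ is not a zero divisor, so
$$\frac{P(t)-P(x)}{t-x}=C\big(t^{m-k}+(\kappa+1)\,xt^{m-k-1}\big).$$
Now (5.2) and (5.3) give $\mu=(-1)^kC\kappa\ne0$. $\square$

Degree-zero one-cycles need not be primitive, because they can sweep out nonzero cycles on $Y$. A duality argument removes this obstacle.

**Proposition 5.3.** *If $z\in CH_1(X)$ and $\deg(hz)=0$, then $hz=0$.*

*Proof.* Put $v=L_{1,k}z\in CH_k(Y)$, and let $h_Y$ be the hyperplane class. By (5.1), both $v$ and $h_Yv$ are primitive. Since $h_Yv$ has dimension $k-1$, Theorem 4.1 for $(i,l)=(1,k+1)$ gives $h_Yv=0$.

*Step 1: universal operators applied to $v$.* Fix $A\in G_1$. Put $G'_j=\operatorname{Gr}(j,V/A)$, and let $\iota:G'_{l-1}\hookrightarrow G_l$ be the natural inclusion. The map $\iota_*$ is injective, as it takes distinct Schubert classes to distinct Schubert classes.

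Restriction to the fibre, $CH^*(G_{1,l})\to CH^*(G'_{l-1})$, is surjective, and its kernel is generated by the hyperplane class of $G_1$. Since $h_Yv=0$, we may define, for $\beta\in CH^*(G'_{l-1})$,
$$\beta\star v=R^{\tilde\beta}_{1,l}v\in CH_*(F_l),$$
using any lift $\tilde\beta$ of $\beta$.

On the total space, $R^{\tilde\beta}_{1,l}[A]=\iota_*\beta$. Lemmas 3.1 and 3.2 and the injectivity of $\iota_*$ therefore show that, for every universal operator $\Gamma$ from level $1$ to level $l\geq1$,
$$\Gamma[A]=\iota_*\beta\quad\Longrightarrow\quad\Gamma v=\beta\star v.\tag{5.4}$$

*Step 2: a factorization of an Euler class.* Suppose that $hz\ne0$. Choose a linear form $\varepsilon:CH_0(X)\to\mathbb Q$ with $\varepsilon(hz)=1$, and extend it by zero on cycles of positive dimension. By Poincaré duality, there is a homogeneous class $\eta\in CH^*(G'_{k-1})$ such that
$$\varepsilon(\beta\star v)=\int_{G'_{k-1}}\eta\beta\qquad\text{for all }\beta.\tag{5.5}$$

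The cycle $\beta\star v$ has dimension one when $\deg\beta=\delta(1,k)$. For such $\beta$, formula (4.2) gives
$$L_{1,k}(\beta\star v)=c_\beta v,\qquad c_\beta=(-1)^{k-1}\int_{G'_{k-1}}\beta\,e(\mathcal N_1(U/A)).$$
Apply Propositions 5.1 and 5.2 to $\beta\star v-c_\beta z$. We obtain
$$(h\beta)\star v=h(\beta\star v)=c_\beta\,hz.$$
Applying $\varepsilon$ and varying $\beta$ yields
$$h\eta=(-1)^{k-1}e(\mathcal N_1(U/A)).\tag{5.6}$$

*Step 3: a contradiction from the next Fano scheme.* Let $0\le a\le k-1$ and $\gamma\in CH^*(G'_k)$. The operator $L^{y^a}_{k,k+1}$ raises dimension by $k-a\geq1$. Hence
$$\varepsilon\big(L^{y^a}_{k,k+1}(\gamma\star v)\big)=0.\tag{5.7}$$

We compute this expression using (5.4). Inside $G_{k,k+1}$, consider
$$\Sigma=\{A\subset H\}\ \supset\ \Sigma'=\{A\subset U\}.$$
The divisor $\Sigma'$ is the zero scheme of $A\to H/U$, so its class on $\Sigma$ is $-y$. By (3.4), the bundle $K|_\Sigma$ has the quotient $\operatorname{Sym}^{d_1-1}A^*\otimes(H/U)^*$. Let $K'$ be the kernel, so that $e(K)=y\,e(K')$ on $\Sigma$.

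Write $q':\Sigma'\to G'_{k-1}$ for the projection. Formula (3.3) gives
$$L^{y^a}_{k,k+1}(\iota_*\gamma)=-\iota_*q'_*\big(y^a\gamma\,e(K')\big).$$
Combining this with (5.4), (5.5) and (5.7), we get
$$\int_{\Sigma'}\eta\,e(K')\,y^a\gamma=0\qquad(0\le a\le k-1).$$
Since $\Sigma'$ is a $\mathbb P^{k-1}$-bundle over $G'_k$, the classes $y^a\gamma$ span its Chow ring. By Poincaré duality, $\eta\,e(K')=0$ on $\Sigma'$.

By (4.1), we have $[\mathcal N_1(H/A)]=[\mathcal N_1(U/A)]+[K']$ in the Grothendieck group of $\Sigma'$. So (5.6) implies
$$e(\mathcal N_1(H/A))=\pm h\eta\,e(K')=0\quad\text{on }\Sigma'.$$
Pullback from $G'_k$ to $\Sigma'$ is injective, so this Euler class vanishes on $G'_k$. Since $\delta(1,k+1)\ge0$, this contradicts Lemma 2.1. $\square$

## 6. Proof of Theorem A

Define $o_X=h^N/\deg(h^N)$. Proposition 5.3 gives
$$hC=\deg(hC)\,o_X\qquad\text{for all }C\in CH_1(X).$$
Since $CH^1(X)=\mathbb Qh$, this proves (2).

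If $x$ lies on a constant cycle curve $C$, then $hC=\deg(hC)[x]$. This proves (1).

By Lemma 2.2(b), there exists $H\in F_{k+1}$. The hyperplanes of any such $H$ form a $\mathbb P^k\subset X$. Thus $X$ contains rational curves, and
$$U\subset H\in F_{k+1}\quad\Longrightarrow\quad[U]=o_X.\tag{6.1}$$

**Proof of (3).** The normal bundle of $X$ in $G_k$ is $E(U)|_X$. So all the classes in question are restrictions of classes in $CH^N(G_k)$.

If $k\ge3$, Lemma 2.2(d) and hard Lefschetz on $G_k$ give $CH^N(G_k)=h\,CH^{N-1}(G_k)$. The assertion follows from (2).

If $k=2$, the ring $CH^*(G_2)$ is generated by $h$ and $c_2=c_2(U)$. Consider
$$\theta=\bar q_*(y\,e(K))\in CH^4(G_2),\qquad\bar q:G_{2,3}\to G_2.$$
Over $X$, the equations $f$ give a section of $K$ that vanishes exactly where $H\in F_3$. By (6.1), $\theta\cdot CH_4(X)\subset\mathbb Q\,o_X$.

Modulo $h$, write the Chern roots of $U^*$ as $x,-x$, so that $c_2=-x^2$. By (3.4), the roots of $K$ have the form $ay+bx$ with $a\ge1$. They are symmetric under $b\mapsto-b$, and some $b$ is nonzero. Pairing these roots gives
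$$e(K)\equiv C\big(y^m+\sigma_1c_2y^{m-2}+\sigma_2c_2^2y^{m-4}+\cdots\big),\qquad C,\sigma_1>0,\quad\sigma_2\ge0.$$
Since $\bar q_*y^{m-3+j}=c_j(U)$, we obtain
$$\theta\equiv C(\sigma_1+\sigma_2)\,c_2^2\pmod h.$$
As $N>4$, every class of degree $N$ lies in the ideal $(h,\theta)$. This proves (3).

**Proof of (4).** Taking closures extends $\Gamma$ to a universal operator of level $k$ that preserves dimension. By Lemma 3.1 and Proposition 5.1, it acts on $CH_0(X)_{\rm hom}$ by a scalar $\lambda'$.

A correspondence that kills $CH_0(X)_{\rm hom}$ acts as zero, by pullback, on holomorphic forms of positive degree. This is Mumford's theorem in the form given by the Bloch–Srinivas argument [BS]. Applying it to $\Gamma-\lambda'\Delta_X$ gives $\lambda'=\lambda$. $\square$

## 7. Proof of Theorem B

Now $\mathbf d=(3)$, $k\ge3$ and $m=\binom{k+2}2$.

### A resolution of the Voisin map

For a hyperplane $U\subset H$, let $\ell_U\in H^*$ be an equation of $U$. Define
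$$\widetilde{\mathcal X}=\{(g,U,U',H):\ U,U'\subset H,\ \ g|_H\in\mathbb C\,\ell_U^2\ell_{U'}\},$$
where $\dim U=\dim U'=k$ and $\dim H=k+1$. This is a vector bundle over the variety of triples $(U,U',H)$, so it is smooth and irreducible. Let $\phi,\psi:\widetilde{\mathcal X}\to\mathcal F_k$ be the projections to $(g,U)$ and $(g,U')$.

For $(g,U)\in\mathcal F_k$, differentiation gives a linear map
$$\partial:V/U\to\operatorname{Sym}^2U^*,\qquad v\mapsto(\partial_vg)|_U.$$
The dimension of its source exceeds that of its target by one. Moreover, $\ell_U^2$ divides $g|_H$ exactly when $H/U\subset\ker\partial$.

Consider the open subset of $\mathcal F_k$ where $\partial$ is surjective and $g|_H\ne0$ for $H/U=\ker\partial$. It is nonempty: every linear map occurs as $\partial$, and adding to $g$ the cube of a linear form vanishing on $U$ does not change $\partial$. Over this open set, $\phi$ is an isomorphism and $\psi\phi^{-1}$ is the Voisin map. Denote its fibre over $f$ by $X^\circ$.

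For general $f$, the fibre $\widetilde X$ is smooth and $\phi:\widetilde X\to X$ is birational. Hence $\Psi_*$ is the action on the fibre of the universal operator $\psi_*\phi^!$. By birational invariance of $CH_0$,
$$\Psi_*[U]=[U']\qquad\text{whenever }(U,U',H)\in\widetilde X.\tag{7.1}$$

### Proof of (1)

By Lemma 3.1 and Proposition 5.1, $\Psi_*$ acts on $CH_0(X)_{\rm hom}$ by a scalar $\lambda$. We compute $\lambda$ on the primitive class $[A]\in CH^*(G_k)=CH^*(\mathcal F_k)$. Exactly as in (3.3),
$$\lambda=\int_{\{A\subset H\supset U'\}}e\Big(\big(\operatorname{Sym}^2H^*/\operatorname{Sym}^2(H/A)^*\big)\otimes(H/U')^*\Big).$$
Put $t=c_1((H/A)^*)$ and $y=c_1((H/U')^*)$. The integrand is
$$y^{\binom{k+1}2}(y+t)^k.$$

The locus $\{U'=A\}$ is the zero scheme of $A\to H/U'$, and so has class $(-y)^k$. It is the projective space $\mathbb P(V/A)$, of dimension $\binom{k+1}2$, and $y=t$ on it. Therefore
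$$\lambda=(-1)^k2^k=(-2)^{r+1}.$$
Together with Theorem A(4), this also recovers Bai's formula for $\Psi^*\omega$.

If $U\subset H\in F_{k+1}$, then $(U,U,H)\in\widetilde X$. So (6.1) and (7.1) give $\Psi_*o_X=o_X$.

### Proof of (2)

By (1), every point $x\in X$ satisfies
$$\Psi_*^a[x]-o_X=(-2)^{ka}\,([x]-o_X).$$
Consequently $[x]=o_X$ if $\Psi_*[x]=o_X$, or if $\Psi_*^a[x]=\Psi_*^b[x]$ for some $a\ne b$. This covers preperiodic points. By (7.1), it also covers the closed set $\phi(\{U=U'\})$, which contains the fixed locus.

The indeterminacy locus is contained in $X\setminus X^\circ$. We show that every $U\in X\setminus X^\circ$ has class $o_X$.

If $U$ lies in some $H\in F_{k+1}$, apply (6.1). Otherwise $\dim\ker\partial\ge2$. We then have a pencil of spaces $H_t\supset U$ with $\ell_U^2$ dividing $f|_{H_t}\ne0$. The residual spaces $U'_t$ define a morphism $\mathbb P^1\to X$.

- If this morphism is nonconstant, then $\Psi_*[U]=[U'_t]=o_X$ by Theorem A(1).
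- If it is constant with value $U'$, then $U'\subset H_0\cap H_1=U$. Hence $U'=U$ and $\Psi_*[U]=[U]$.

In both cases $[U]=o_X$.

### Proof of (3)

On $X^\circ$ there is an exact sequence
$$0\to H/U\to V/U\to\operatorname{Sym}^2U^*\to0.$$
Let $p_j$ be the $j$-th power sum of the Chern roots of $U^*$. Taking Chern characters gives $c_1(H/U)=-kh$ and, for $j\ge2$,
$$\big(k+2^{j-1}+(-1)^j\big)\,p_j=-(-kh)^j-\frac12\sum_{a=1}^{j-1}\binom ja p_ap_{j-a}.$$
By induction, $p_j$ is a multiple of $h^j$ on $X^\circ$.

The $p_j$ generate $CH^*(G_k)$. So every class $\gamma\in CH^j(X)$ restricted from $G_k$ can be written as $ah^j+\gamma'$, with $\gamma'$ supported on $X\setminus X^\circ$.

Let $j>0$ and $z\in CH_j(X)$. Then $h^jz\in\mathbb Q\,o_X$ by Theorem A(2). The zero-cycle $\gamma'z$ is supported on $X\setminus X^\circ$, all of whose points have class $o_X$. Hence $\gamma z\in\mathbb Q\,o_X$. $\square$
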